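# A short proof of the Dickenstein–Di Rocco–Piene theorem on higher duals of toric varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dickenstein, Di Rocco and Piene proved that $(\mathbb P^3,\mathcal O(2))$ is the only 2-defective, 2-jet spanned smooth toric threefold, and computed the degree of the second dual variety in the other cases. Their proof uses Fujita's classification of polarized manifolds. We give a direct proof from textbook facts. Our argument for non-defectivity uses one differentiation and $n$ explicit polynomials. It works in every dimension $n$ and for every order $k\ge2$, and it shows that the map onto the $k$-th dual variety is birational. We also supply a family of cases missing from the original degree statement.

## 1. Introduction

We work over $\mathbb C$. Let $P\subset\mathbb R^n$ be an $n$-dimensional lattice polytope, considered up to affine automorphisms of $\mathbb Z^n$. Assume that $P$ is *smooth*: the primitive edge directions at each vertex form a lattice basis. Let $(X,L)$ be the corresponding polarized toric variety, embedded by $W=H^0(X,L)$. We write $\Delta_n$ for the standard simplex.

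Call $P$ *$k$-regular* if all its edges have lattice length at least $k$. This is equivalent to the embedding being *$k$-jet spanned*, which means that $W$ generates the bundle $J^kL$ of $k$-jets ([DR]; the argument is recalled in §2).

Let $W_x\subset W$ be the space of sections vanishing to order at least $k+1$ at $x$. Let $\mathbb P(W)$ be the space of lines in $W$, that is, of hyperplane sections of $X$. Put
$$I=\{(x,[s])\in X\times\mathbb P(W): s\in W_x\},\qquad \gamma(x,[s])=[s].$$
The *$k$-th dual variety* [P1] is $X^{(k)}=\gamma(I)$. For $k$-regular $P$, its expected dimension is $n+\dim W-1-\binom{n+k}{k}$. One calls $X$ *$k$-defective* if $X^{(k)}$ is empty or has smaller dimension.

### Statements

**Theorem 1.** *Let $k\ge2$, and let $P$ be a smooth $k$-regular polytope of dimension $n\ge1$. If $P=k\Delta_n$, then $X^{(k)}$ is empty. Otherwise $\gamma\colon I\to X^{(k)}$ is birational, so $X$ is not $k$-defective, and*
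$$\deg X^{(k)}=c_n(J^kL).$$

Now take $n=3$ and $k=2$. Volumes are normalized so that a unimodular simplex has volume 1. Let $\mathcal F$, $\mathcal E$ and $\mathcal V$ be the total facet area, the total edge length and the number of vertices of $P$.

Let $P^\circ$ be the convex hull of the interior lattice points of $P$. Write $\lambda_F$ for the affine function giving the lattice distance from a facet $F$ of $P$. For a face $G$ of $P$, put
$$G^\circ=\{m\in P^\circ:\lambda_F(m)=1\text{ for all facets }F\supseteq G\},$$
and define
$$\mathcal F_1=\sum_{F\text{ facet of }P}\operatorname{Vol}_2(F^\circ),\qquad \mathcal E_1=\sum_{e\text{ edge of }P}\operatorname{Vol}_1(e^\circ).$$

By a *prism* we mean the convex hull of three vertical segments $[0,h_0]$, $[0,h_1]$, $[0,h_2]$ placed over the vertices of $2\Delta_2$, where the $h_i\ge2$ are integers of the same parity.

**Theorem 2.** *Let $P\ne2\Delta_3$ be a smooth 2-regular polytope of dimension three.*

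1. *If $P=3\Delta_3$, then $\deg X^{(2)}=120$.*
2. *If $P$ is a prism, then $\deg X^{(2)}=24(h_0+h_1+h_2)-42$.*
3. *In all other cases $K_X+L$ is nef. Whenever $K_X+L$ is nef,*
$$\deg X^{(2)}=62\operatorname{Vol}(P)-57\mathcal F+28\mathcal E-8\mathcal V+58\operatorname{Vol}(P^\circ)+51\mathcal F_1+20\mathcal E_1.$$
*If moreover $\dim P^\circ=3$, then $\mathcal F_1$ and $\mathcal E_1$ are the total facet area and the total edge length of $P^\circ$.*

The prism with heights $2a,2b,2c$ gives $(\mathbb P(\mathcal O(a)\oplus\mathcal O(b)\oplus\mathcal O(c)),2\xi)$ over $\mathbb P^1$, where $\xi$ is the tautological class. Part 2 then reads $6(8(a+b+c)-7)$.

### Previous results

Lanteri and Mallavibarrena [LM] showed that $(\mathbb P^2,\mathcal O(k))$ is the only $k$-defective, $k$-jet spanned smooth surface. For $k$-jet spanned embeddings of any dimension, it was known that $\deg\gamma\cdot\deg X^{(k)}=c_n(J^kL)$ when $\gamma$ is generically finite. Non-defectivity was known under the extra hypothesis of generic $(k+1)$-jet spannedness, and birationality under $(k+1)$-jet ampleness; see [LM] and [DDP, Prop. 2.5].

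The main theorem of Dickenstein, Di Rocco and Piene [DDP, Introduction, Thm. 3.7, Cor. 3.10] consists of the non-defectivity assertion of Theorem 1 for $(n,k)=(3,2)$, together with the formulas of Theorem 2. In part 3 they compute the product $\deg_2X^{(2)}=\deg\gamma\cdot\deg X^{(2)}$.

Their proof first lists the cases where $K_X+L$ is not nef. This step uses Fujita's classification [Fj], in the toric form given in [DHNP], and Mustață's ampleness theorem [Mu]. They then compute $c_3(J^2L)$ and prove that it is positive case by case. I know of no other proof.

### What is new

* Non-defectivity is proved without Chern classes, adjoint bundles or any classification (§3).
* The same argument covers all $n$ and all $k\ge2$, and gives $\deg\gamma=1$. To my knowledge both extensions are new. The second shows that the formula of [DDP] gives the actual degree of $X^{(2)}$.
* In the degree formulas, the classification theorems are replaced by a few linear inequalities (Lemma 4).

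The Chern class identity in §4.1 and its translation into volumes are those of [DDP]. Lemma 3 is due to Di Rocco, Jabbusch and Lundman [DJL, §4], who used it to prove that higher Gauss maps of toric varieties are birational. That is a weaker property than birationality of $\gamma$: for $k=1$, the Segre variety $\mathbb P^1\times\mathbb P^2$ has a birational Gauss map but is dual defective. We prove all these ingredients below.

### Two corrections to the original statement

First, [DDP] lists only the prisms with even heights as exceptions to the general formula. Those with odd heights must also be excepted. For $P=2\Delta_2\times[0,3]$, which gives $(\mathbb P^2\times\mathbb P^1,\mathcal O(2,3))$, the degree is $174$. Here $P^\circ$ is empty, so the general formula would give
$$62\cdot36-57\cdot44+28\cdot21-8\cdot6=264.$$

Second, when $P^\circ$ is a polygon or a segment, its faces must be counted with multiplicity, as in our definition of $\mathcal F_1$ and $\mathcal E_1$. For example, if $P=[0,2]^2\times[0,3]$, then $P^\circ$ is a unit segment and $\mathcal E_1=4$. These are the quantities that the proof in [DDP] uses.

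## 2. Coordinates at a vertex

Choose any vertex of $P$ as the origin, and take its primitive edge directions as the basis $e_1,\dots,e_n$. Then $P\subset\mathbb R^n_{\ge0}$, and the edges at the origin are segments $[0,\ell_ie_i]$. On the corresponding chart $U=\mathbb C^n\subset X$, the space $W$ is spanned by the monomials $z^m$ with $m\in P\cap\mathbb Z^n$.

If $W$ generates $k$-jets at the origin, it contains each $z_i^k$, so all $\ell_i\ge k$. Conversely, if all $\ell_i\ge k$, then $k\Delta_n\subset P$. In that case $W$ contains all polynomials of degree at most $k$, and so generates $k$-jets at every point of $U$. These charts cover $X$, so $k$-regularity is equivalent to $k$-jet spannedness. We assume it from now on.

The facets containing the edge $[0,\ell_ie_i]$ are given by $m_j=0$ for $j\ne i$. By smoothness, the edge directions at the vertex $\ell_ie_i$ are therefore $-e_i$ and $e_j-a_{ij}e_i$ $(j\ne i)$, for some integers $a_{ij}$. The polytope lies in the cone spanned by these edges, and each of them has length at least $k$. Hence
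$$m_i+\sum_{j\ne i}a_{ij}m_j\le\ell_i\qquad\text{for all }m\in P,\tag{1}$$
$$(\ell_i-ra_{ij})e_i+re_j\in P\qquad\text{for }j\ne i,\ 0\le r\le k.\tag{2}$$

## 3. Proof of Theorem 1

If $P=k\Delta_n$, then $W$ and $J^kL$ have the same rank. So every $W_x$ is zero and $X^{(k)}$ is empty. Assume now that $P\ne k\Delta_n$.

**Lemma 3** ([DJL]). *For every $i$ there is a $j$, possibly equal to $i$, such that $ke_i+e_j\in P$.*

*Proof.* If $\ell_i>k$, take $j=i$. If $\ell_i=k$, then some $a_{ij}\le0$, since otherwise (1) gives $P\subset k\Delta_n$. The point $ke_i+e_j$ then lies between $e_j$ and $(k-a_{ij})e_i+e_j$, and the latter is in $P$ by (2). ∎

For these $i,j$ and any $x\in U$, consider the polynomial
$$t_i=(z_i-x_i)^k(z_j-x_j).$$
It equals $z_i^kz_j$ plus terms of degree at most $k$, so it lies in $W$. It vanishes to order $k+1$ at $x$, so $t_i\in W_x$.

We now differentiate a moving multiple point, as in the classical proofs of biduality and of Terracini's lemma. The variety
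$$B=\{(x,s)\in U\times W:\ \partial^\alpha s(x)=0\text{ for all }|\alpha|\le k\}$$
is a vector bundle over $U$ with fibres $W_x$, so it is smooth and irreducible. Let $Y\subset W$ be the closure of its image; this is the cone over $X^{(k)}$. Let $s\in Y$ be general. By generic smoothness [Ha, III.10.7], $Y$ is smooth at $s$, and $B\to Y$ is a submersion at every point over $s$.

Suppose that $(x,s)$ and $(y,s)$ both lie in $B$. We show that $x=y$.

Every $t\in T_sY$ lifts to a tangent vector $(v,t)$ of $B$ at $(y,s)$. Differentiating the equation $\partial_js(y)=0$ along this vector gives
$$\partial_jt(y)+\sum_{l=1}^n v_l\,\partial_l\partial_js(y)=0.$$
Since $k\ge2$, the second derivatives of $s$ vanish at $y$. Thus
$$\partial_jt(y)=0\qquad\text{for all }t\in T_sY\text{ and all }j.$$

The linear space $W_x$ lies in $Y$ and passes through $s$, so $W_x\subset T_sY$. We may therefore take $t=t_i$, with $j$ as in Lemma 3. The derivative $\partial_jt_i$ is a nonzero constant times $(z_i-x_i)^k$, so $y_i=x_i$. This holds for every $i$, and hence $y=x$.

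Thus $\gamma$ is generically injective on the dense open subset $I|_U$ of $I$. In characteristic zero, this means that $\gamma$ is birational onto $X^{(k)}$.

Finally, $I$ is the bundle of lines in the vector bundle $\mathcal K=\ker(W\otimes\mathcal O_X\to J^kL)$. By birationality, the definition of Segre classes and the Whitney formula [Fu2, §§3.1–3.2],
$$\deg X^{(k)}=\int_I c_1(\gamma^*\mathcal O(1))^{\dim I}=\int_Xc(\mathcal K)^{-1}=c_n(J^kL).\qquad∎$$

## 4. Proof of Theorem 2

By Theorem 1, it remains to evaluate $c_3(J^2L)$. Write $c_i=c_i(T_X)$ and $A=K_X+L=L-c_1$. Let $X_G$ be the orbit closure of a face $G$. We use the following standard facts; see [CLS, §§6.1–6.3, 13.1] and [Fu1, §5.3].

**(T1)** We have $c(T_X)=\prod_{F\text{ facet}}(1+[X_F])$. So $c_i$ is the sum of the classes $[X_G]$ over the faces $G$ of codimension $i$.

**(T2)** An invariant divisor is nef if and only if it has nonnegative degree on $X_e$ for every edge $e$.

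**(T3)** The polytope of a nef invariant divisor $D$ is a lattice polytope, and its normal fan is refined by that of $P$. If $\dim G=d$, then $D^d\cdot X_G$ is the $d$-dimensional volume of the face of this polytope corresponding to $G$.

### 4.1. The Chern number

The bundle $J^2L$ has a filtration with quotients $L$, $\Omega_X\otimes L$ and $S^2\Omega_X\otimes L$. It therefore has the same Chern classes as $E^\vee\otimes L$, where $E=\mathcal O_X\oplus T_X\oplus S^2T_X$ has rank 10.

If $T_X$ has Chern roots $\theta_1,\theta_2,\theta_3$, then $S^2T_X$ has Chern roots $2\theta_i$ and $c_1-\theta_i$. So
$$\begin{aligned}
c(E)&=(1+c_1+c_2+c_3)(1+2c_1+4c_2+8c_3)(1+2c_1+c_1^2+c_2+c_1c_2-c_3)\\
&=1+5c_1+(9c_1^2+6c_2)+(7c_1^3+20c_1c_2+8c_3).
\end{aligned}$$
Since $c_3(E^\vee\otimes L)=\binom{10}3L^3-\binom92c_1(E)L^2+8c_2(E)L-c_3(E)$, we obtain
$$\deg X^{(2)}=120L^3-180c_1L^2+72c_1^2L-7c_1^3+48c_2L-20c_1c_2-8c_3.\tag{3}$$

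### 4.2. The exceptional polytopes

**Lemma 4.** *Let $P$ be a smooth 2-regular polytope of dimension three. If $A$ is not nef, then $P$ is $2\Delta_3$, $3\Delta_3$ or a prism.*

*Proof.* By (T2), $A\cdot X_e<0$ for some edge $e$. Choose the coordinates of §2 so that $e=[0,\ell_1e_1]$ and $a_{12}\ge a_{13}$.

Passing from $L$ to $A$ moves each facet plane inward by one lattice step. This moves the ends of $e$ to $(1,1,1)$ and $(\ell_1-1-a_{12}-a_{13},1,1)$. The degree $A\cdot X_e$ is the signed distance between these points [CLS, §6.3], namely $\ell_1-2-a_{12}-a_{13}$. Therefore
$$2\le\ell_1\le a_{12}+a_{13}+1\le2a_{12}+1,\tag{4}$$
and in particular $a_{12}\ge1$.

By (2), the point $(2,\ell_2-2a_{21},0)$ lies in $P$. So (1) and (4) give
$$2+a_{12}(\ell_2-2a_{21})\le\ell_1\le2a_{12}+1.$$
Hence $\ell_2-2a_{21}<2$, which forces $a_{21}\ge1$. Applying (1) to the vertices $\ell_2e_2$ and $\ell_1e_1$ gives $a_{12}\ell_2\le\ell_1$ and $a_{21}\ell_1\le\ell_2$. It follows that
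$$a_{12}=1,\qquad\ell_2=\ell_1.$$
By (4), $a_{13}$ is now $1$ or $0$.

*Case $a_{13}=1$.* The same argument with the indices 2 and 3 exchanged gives $\ell_3=\ell_1$. Then $P=\ell_1\Delta_3$ by (1), and $\ell_1\le3$ by (4).

*Case $a_{13}=0$.* Then $\ell_1=\ell_2=2$. By (1), $P$ lies in the region
$$(m_1,m_2)\in2\Delta_2,\qquad0\le m_3\le\ell_3-a_{31}m_1-a_{32}m_2.$$
It contains the base $2\Delta_2$. By (2), it also contains the points over the three vertices of the base at heights
$$h_0=\ell_3,\qquad h_1=\ell_3-2a_{31},\qquad h_2=\ell_3-2a_{32}.$$
So $P$ equals this region. We have $h_0\ge2$, and $h_1\ge2$ because $(2,0,2)\in P$ by (2). If $h_2=0$, then $P$ is a pyramid over a quadrilateral, which is not smooth. So $h_2$ is the length of an edge, and $P$ is a prism. ∎

We now compute the Chern numbers of a prism. Put $h=h_0+h_1+h_2$. Let $D_0,D_1,D_2$ be the classes of the vertical facets, and let $\eta=(D_0+D_1+D_2)/3$.

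The linear relations among the invariant divisors say that the top and bottom facets have the same class $f$, and that the $D_i$ differ by multiples of $f$. The top and bottom are disjoint, so $f^2=0$. Hence $\prod_i(1+D_i)=(1+\eta)^3$. Using $D_0D_1D_2=0$ and $D_0D_1f=1$, we get
$$c(T_X)=(1+\eta)^3(1+2f),\qquad\eta^3=0,\qquad\eta^2f=1.$$
The edge lengths give $L\eta f=2$ and $3L\eta^2=h$, so $L=2\eta+\frac h3f$.

This gives the second row of the table below. The first row follows from $c(T_{\mathbb P^3})=(1+H)^4$ and $L=3H$, where $H$ is the hyperplane class.

| | $L^3$ | $c_1L^2$ | $c_1^2L$ | $c_1^3$ | $c_2L$ | $c_1c_2$ | $c_3$ | value of (3) |
|---|---|---|---|---|---|---|---|---|
| $3\Delta_3$ | $27$ | $36$ | $48$ | $64$ | $18$ | $24$ | $4$ | $120$ |
| prism | $4h$ | $4h+8$ | $3h+24$ | $54$ | $h+12$ | $24$ | $6$ | $24h-42$ |

This proves parts 1 and 2. By Lemma 4, $A$ is nef in all remaining cases.

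### 4.3. The nef case

Assume that $A$ is nef. Its polytope is $\{m:\lambda_F(m)\ge1\text{ for all }F\}$, whose lattice points are the interior lattice points of $P$. By (T3) it is a lattice polytope, so it equals $P^\circ$. Its face corresponding to $G$ is $G^\circ$. Now (T1) and (T3) give
$$(L^3,\ c_1L^2,\ c_2L,\ c_3)=(\operatorname{Vol}(P),\ \mathcal F,\ \mathcal E,\ \mathcal V),$$
$$(A^3,\ c_1A^2,\ c_2A)=(\operatorname{Vol}(P^\circ),\ \mathcal F_1,\ \mathcal E_1).$$
Since $A=L-c_1$, we have
$$58A^3+51c_1A^2=(L-c_1)^2(58L-7c_1)=58L^3-123c_1L^2+72c_1^2L-7c_1^3.$$
Thus (3) can be written as
$$\deg X^{(2)}=62L^3-57c_1L^2+28c_2L-8c_3+58A^3+51c_1A^2+20c_2A.$$
This is the formula of part 3.

It remains to check that no face of $P^\circ$ is counted twice when $\dim P^\circ=3$, a point left implicit in [DDP]. Each facet of $P^\circ$ is $F^\circ$ for exactly one facet $F$ of $P$, the one with the same inner normal.

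An edge $\varepsilon$ of $P^\circ$ equals $e^\circ$ exactly when the normal cone of $e$ lies in the normal cone $\tau$ of $\varepsilon$. By (T3), there is at least one such edge $e$. Suppose there are several. Then $\tau$ contains two adjacent cones $\langle u',u\rangle$ and $\langle u,u''\rangle$ of the fan of $P$, where $u',u,u''$ are the primitive inner normals of facets $F',F,F''$.

Both cones are unimodular, so $u'+u''=ru$ for some integer $r$. Since $\tau$ is strictly convex, $r\ge1$. The function $\lambda_{F'}+\lambda_{F''}-r\lambda_F$ is constant, and its value on $\varepsilon$ is $2-r\le1$. Hence $\lambda_{F'}\le1$ on $F$. But an edge of $F$ leaving $F\cap F'$ has length at least 2, so $\lambda_{F'}\ge2$ at its far end. This contradiction completes the proof of Theorem 2. ∎
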